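\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathcal{N}}
\def\id{\mathrm{id}}

\title{The Order of Growth in Pugh's Problem\\ under Arbitrary Periodic Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Pugh's problem concerns the number of periodic solutions of $\dot x=x^d+\sum_{j<d}a_j(t)x^j$. For $d\ge4$, Lins Neto showed that the degree does not bound this number, and Ilyashenko gave a bound that is doubly exponential in the size of the coefficients. We determine the true order of growth: the maximal number lies between $e^{cK}$ and $d\,e^{CK}$, where $K$ is a scale-invariant integral of the coefficients. The quantity $K$ ignores $a_0$, and also $a_1$ when $d$ is even, and no further coefficient can be ignored. Consequently, for a fixed polynomial $f$ and period $T$, the number of periodic solutions of $\dot x=f(x)+h(t)$ is bounded independently of the forcing $h$. In even degree, the best bound is at most two if $f$ is convex or concave, and grows exponentially with $T$ otherwise. The extremal forcings use a fast carrier to switch the effective nonlinearity between two frozen equations, a mechanism taken from the analysis of temporal interference stimulation.
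\end{abstract}

\vspace{0.2cm} {\bf AMS subject classifications:} 34C07, 34C25, 34C29.

\section{Introduction}

Pugh asked how many periodic solutions a scalar equation $\dot x=x^d+\sum_{j<d}a_j(t)x^j$ with periodic coefficients can have. The question is a one-dimensional version of Hilbert's sixteenth problem \cite{Ily02}. The answer is $d$ when $d\le3$ \cite{Pliss,LinsNeto}. From degree four on, Lins Neto \cite{LinsNeto} produced examples with arbitrarily many periodic solutions, and further families appear in \cite{GG}. Any bound must therefore involve the coefficients. What remains of the problem is to decide which coefficients matter and how fast the number of solutions grows with them.

The general estimate is due to Ilyashenko \cite{Ily00}: if the period is one and all $|a_j|<M$, with $M>1$, there are at most
\begin{equation}\label{eq:ily}
8\exp\Big\{(3M+2)\exp\big[\tfrac32(2M+3)^d\big]\Big\}
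\end{equation}
periodic solutions. For small coefficients the bound $d$ survives \cite{Lloyd}. Calanchi and Ruf \cite{CR} proved that, in odd degree, it does so with no restriction on $a_0$.

The additively forced equation $\dot x=f(x)+h(t)$ has its own literature. Convex nonlinearities allow at most two periodic solutions \cite{MS,Mawhin}. Malta, Saldanha and Tomei \cite{MST} found numerically a quartic $f$ and a forcing with six, and five occur in a related non-polynomial model \cite{BG}. We know of no earlier result that gives the order of growth in Pugh's problem, or that decides whether a general polynomial $f$ admits a bound independent of $h$.

This paper answers both questions. Its starting point is the work of Paduro, Chaillet and Sigalotti \cite{PCS} on a FitzHugh--Nagumo neuron under temporal interference stimulation. Building on \cite{Cerpa}, they treat a large and fast additive input as a slow modulation of the coefficients of the nonlinearity. They then find an obstruction to firing that holds for every modulation, and show that it is sharp by a square wave that dwells for a long time on each of two frozen systems. We carry this scheme over to the counting of periodic solutions.

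Our first result is the obstruction. There are at most $d\,e^{CK}$ periodic solutions, where $K$ is an integral that does not involve $a_0$, nor $a_1$ in even degree (Theorem~\ref{thm:upper}). This removes one exponential from \eqref{eq:ily}, together with all dependence on the forcing. As in \cite{Ily00}, the last step is a Jensen-type inequality. The gain comes from measuring initial conditions by a weighted area between solutions, in the spirit of Denjoy's distortion estimate.

We then show that the remaining exponential is real. A square wave between two suitable frozen equations has a period map that is exponentially close to the identity in the right coordinate, and a small correction creates exponentially many fixed points (Theorem~\ref{thm:square} and Corollary~\ref{cor:growth}). Fast carriers reproduce this square wave with an additive forcing alone, for every non-convex monic polynomial of even degree and for an open set of polynomials of each odd degree $d\ge5$ (Theorem~\ref{thm:additive}). They also show that every coefficient entering $K$ is needed (Theorem~\ref{thm:needed}).

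Section~\ref{sec:setup} fixes the notation. The upper bound is proved in Section~\ref{sec:upper} and the square wave is studied in Section~\ref{sec:square}. Section~\ref{sec:carrier} deals with high-frequency forcing, and Section~\ref{sec:discussion} lists what is left open.

\section{Setup and preliminary results}\label{sec:setup}

Fix $d\ge4$ and consider
\begin{equation}\label{eq:main}
\dot x=F(t,x):=x^d+\sum_{j=0}^{d-1}a_j(t)x^j,\qquad t\in[0,T],
\end{equation}
with real, bounded, piecewise continuous coefficients. A continuous leading coefficient that never vanishes can be reduced to $1$ by a change of time. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

\begin{definition}[Closed solution, size]
A solution of \eqref{eq:main} on $[0,T]$ is \emph{closed} if $x(0)=x(T)$. Let $\nu=1$ if $d$ is odd and $\nu=2$ if $d$ is even. The \emph{size} of \eqref{eq:main} is
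\[
K:=\int_0^T m(t)^{d-1}\,dt,\qquad\text{where}\quad m(t):=\max_{\nu\le j\le d-1}|a_j(t)|^{1/(d-j)}.
\]
We write $H_d(K)$ for the supremum of the number of closed solutions over all equations of size at most $K$. For a monic polynomial $f$, we write $\N(f,T)$ for the same supremum over the equations $\dot x=f(x)+h(t)$ on $[0,T]$.
\end{definition}

Closed solutions are the $T$-periodic solutions of the periodically extended equation. For $\kappa>0$, the rescaled equation
\begin{equation}\label{eq:scaling}
\dot x=\kappa^dF(\kappa^{d-1}t,x/\kappa),\qquad t\in[0,\kappa^{1-d}T],
\end{equation}
has coefficients $\kappa^{d-j}a_j$, the same size, and the same number of closed solutions. The role of $\nu$ is to make $d-\nu$ even, which gives the second inequality below.

\begin{fact}\label{fact:F}
For $\nu\le k\le d$ and all $(t,x)$,
\[
|\partial_x^kF|\le C(|x|+m)^{d-k},\qquad
\partial_x^\nu F\ge c(|x|+m)^{d-\nu}-Cm^{d-\nu}\mathbf 1_{\{|x|\le Cm\}}.
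\]
\end{fact}
\begin{proof}
Only the coefficients with $j\ge\nu$ occur in these derivatives, and they satisfy $|a_j|\le m^{d-j}$. This gives the first inequality. For $|x|>Cm$, the leading term of $\partial_x^\nu F$ is positive and at least twice the sum of the moduli of the other terms. For $|x|\le Cm$, use the first inequality.
\end{proof}

\subsection{The period map}

Let $x(t,\xi)$ be the solution with $x(0,\xi)=\xi$. It exists on $[0,T]$ for $\xi$ in an open interval $I$, which we may assume nonempty. Since large positive data blow up, $\sup I<\infty$. Set
\[
P(\xi)=x(T,\xi),\qquad \lambda(t,\xi)=\partial_\xi x(t,\xi)=\exp\int_0^t\partial_xF(s,x(s,\xi))\,ds,\qquad \varphi=\log P'.
\]
Fix $\xi\in I$ and write a nearby solution, possibly complex, as $x(t,\xi)+\lambda(t,\xi)z(t)$. Then
\begin{equation}\label{eq:z}
\dot z=\sum_{k=2}^dc_k(t)z^k,\qquad c_k(t)=\frac{\lambda(t,\xi)^{k-1}}{k!}\,\partial_x^kF(t,x(t,\xi)),
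\end{equation}
and, with $z_0=z(0)$,
\begin{equation}\label{eq:Pz}
P(\xi+z_0)=P(\xi)+P'(\xi)z(T),\qquad
\varphi(\xi+z_0)=\varphi(\xi)+\int_0^T\sum_{k=2}^dkc_kz^{k-1}\,dt .
\end{equation}
In \eqref{eq:z} the additive input is visible only as a modulation of the coefficients $c_k$.

We say that a map has \emph{$N$ crossings} if its difference with the identity takes nonzero values of alternating signs at $N+1$ ordered points. If $P$ has $N$ crossings, there are at least $N$ closed solutions. Crossings persist under $L^1$-small changes of the coefficients. Passing to Fej\'er means, all lower bounds below therefore hold with trigonometric polynomials as coefficients.

\subsection{A length on the set of solutions}

For $\xi\le\xi'$ in $I$, define
\[
\ell(\xi,\xi')=\int_0^T\int_{x(t,\xi)}^{x(t,\xi')}(|y|+m(t))^{d-2}\,dy\,dt .
\]
This quantity is continuous, strictly increasing in $\xi'$, and additive over adjacent intervals.

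\begin{lemma}[Properties of the length]\label{lem:length}
Let $\xi<\xi'$ in $I$ and $w(t)=x(t,\xi')-x(t,\xi)$. Then
\begin{enumerate}[(i)]
\item $|\log\lambda(t,\xi')-\log\lambda(t,\xi)|\le C\ell(\xi,\xi')$ for all $t\in[0,T]$;
\item $\int_0^Tw\,(|x(t,\xi)|+w+m)^{d-2}\,dt\le C\ell(\xi,\xi')$;
\item $\ell(\xi,\xi')\to\infty$ as $\xi'\uparrow\sup I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The difference in (i) is the integral of $\partial_x^2F$ over the region between the two solutions up to time $t$, so Fact~\ref{fact:F} applies.

For (ii), consider the quarter of the interval $[x,x+w]$ adjacent to its endpoint of larger modulus. There $|y|\ge(|x|+w)/6$.

For (iii), let $\bar x$ be the solution starting at $\sup I$. It lies above $x(\cdot,\xi)$, so it tends to $+\infty$ at some $t_0\le T$. Near $t_0$ we have $\frac{d}{dt}\log\bar x\le2\bar x^{d-1}$, hence $\bar x^{d-1}$ is not integrable. Since $x(t,\xi')\uparrow\bar x(t)$ for $t<t_0$, monotone convergence concludes the proof.
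\end{proof}

\section{Necessary conditions for many closed solutions}\label{sec:upper}

\subsection{For a general input}

\begin{theorem}[Upper bound]\label{thm:upper}
An equation \eqref{eq:main} of size $K$ has at most $d\,e^{CK}$ closed solutions.
\end{theorem}

If $T=1$ and $|a_j|\le M$ for $j\ge\nu$, with $M\ge1$, the bound reads $d\exp(CM^{d-1})$, to be compared with \eqref{eq:ily}.

By Rolle's theorem, $\varphi$ vanishes between any two fixed points of $P$, so we count the zeros of $\varphi$. Three lemmas are needed. The first confines these zeros to an interval of length $O(K)$.

\begin{lemma}[Coercivity]\label{lem:coercive}
If $\varphi(\xi_0)=0$, then $\varphi(\xi)\ge c\,\ell(\xi_0,\xi)-CK$ for all $\xi\ge\xi_0$ in $I$.
\end{lemma}

The second says that $\varphi$ has a radius of analyticity of order one, when measured by $\ell$.

\begin{lemma}[Complex extension]\label{lem:disc}
There exists $\ell_0>0$, depending only on $d$, with the following property. If $\ell(\xi,\xi+r)=\ell_0$, then $(\xi-2r,\xi+2r)\subset I$ and $\varphi$ extends holomorphically to the disc of center $\xi$ and radius $2r$, where $|\varphi-\varphi(\xi)|\le1$.
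\end{lemma}

The third treats equations of small size. For odd $d$ and uniformly small $a_1,\dots,a_{d-1}$, it is the theorem of \cite{CR}.

\begin{lemma}[Small size]\label{lem:small}
There exists $K_0>0$, depending only on $d$, such that $H_d(K_0)\le d$.
\end{lemma}

\subsection{Proofs}

\subsubsection{Proof of Lemma \ref{lem:coercive}}

If $d$ is even, $\varphi(\xi)-\varphi(\xi_0)$ is the integral of $\partial_x^2F$ between the two solutions. By Fact~\ref{fact:F}, it is at least $c\,\ell(\xi_0,\xi)-C\int_0^Tm^{d-1}dt$.

If $d$ is odd, Fact~\ref{fact:F} gives, for every $\xi\in I$,
\begin{equation}\label{eq:odd}
\varphi(\xi)\ge c\int_0^T(|x(t,\xi)|+m)^{d-1}\,dt-CK .
\end{equation}
Add this inequality at $\xi_0$ and at $\xi$. The sum of the two integrals is at least $c\,\ell(\xi_0,\xi)$. \qed

\subsubsection{Proof of Lemma \ref{lem:disc}}

Let $w=x(\cdot,\xi+r)-x(\cdot,\xi)$. For $\ell_0$ small, Lemma~\ref{lem:length}(i) gives $r\lambda(t,\xi)\le2w(t)$. By Fact~\ref{fact:F} and Lemma~\ref{lem:length}(ii), for $2\le k\le d$,
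\[
r^{k-1}\int_0^T|c_k|\,dt\le C\int_0^Tw^{k-1}(|x(t,\xi)|+m)^{d-k}\,dt\le C\ell_0 .
\]
Take a complex solution of \eqref{eq:z} with $|z_0|<2r$. As long as $|z|\le3r$, its total variation is at most $C\ell_0r$. For $\ell_0$ small it therefore exists on $[0,T]$ and satisfies $|z|<3r$. It is holomorphic in $z_0$, and the integral in \eqref{eq:Pz} has modulus at most $C\ell_0\le1$. \qed

\subsubsection{Proof of Lemma \ref{lem:small}}

Suppose that $K$ is small and that there are $d+1$ closed solutions. Then $P'-1$ has $d$ zeros, the extreme ones being $\xi_0<\xi_1$. By Rolle's theorem there are $\xi,\xi'\in[\xi_0,\xi_1]$ with $P^{(d)}(\xi)=0$ and $P''(\xi')=0$.

Lemma~\ref{lem:coercive} gives $\ell(\xi_0,\xi_1)\le CK$. By Lemma~\ref{lem:length}, $\lambda(t,\cdot)$ varies by a factor at most $2$ on $[\xi_0,\xi_1]$, and $w=x(\cdot,\xi_1)-x(\cdot,\xi_0)$ satisfies $\int w^{d-1}\le CK$. Write
\[
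\lambda=\lambda(\cdot,\xi),\qquad R=|x(\cdot,\xi)|+m,\qquad \Lambda=\Big(\int_0^T\lambda^{d-1}dt\Big)^{1/(d-1)} .
\]
We claim that
\begin{equation}\label{eq:claim}
\int_0^T\lambda R^{d-2}\,dt\le CK^{\frac{d-2}{d-1}}\Lambda .
\end{equation}
If $d$ is odd, \eqref{eq:odd} at $\xi_0$ and the bound on $w$ give $\int R^{d-1}\le CK$, and H\"older's inequality applies. If $d$ is even, the identity $0=\varphi'(\xi')=\int\lambda(t,\xi')\,\partial_x^2F(t,x(t,\xi'))\,dt$ and Fact~\ref{fact:F} give
\[
\int_0^T\lambda\,(|x(t,\xi')|+m)^{d-2}\,dt\le C\int_0^T\lambda\, m^{d-2}\,dt .
\]
Hence $\int\lambda R^{d-2}\le C\int\lambda(m+w)^{d-2}$, and H\"older's inequality again yields \eqref{eq:claim}.

Put $\delta=K^{1/(d-1)}$. For $2\le k<d$, a further use of H\"older's inequality gives
\[
\int_0^T|c_k|\le C\int_0^T\lambda^{k-1}R^{d-k}
\le C\Big(\int_0^T\lambda R^{d-2}\Big)^{\frac{d-k}{d-2}}\Big(\int_0^T\lambda^{d-1}\Big)^{\frac{k-2}{d-2}}\le C\delta\Lambda^{k-1},
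\]
whereas $\int_0^Tc_d=\Lambda^{d-1}$. Expand the solution of \eqref{eq:z} as $z=z_0+\sum_{n\ge2}u_n(t)z_0^n$. Comparing powers of $z_0$, we get by induction $|u_n|\le C\delta\Lambda^{n-1}$ for $2\le n<d$, and then $|u_d(T)-\Lambda^{d-1}|\le C\delta\Lambda^{d-1}$. For $K$ small, $P^{(d)}(\xi)=d!\,P'(\xi)u_d(T)>0$, a contradiction. \qed

\subsubsection{Proof of Theorem \ref{thm:upper}}

Consider $Z\ge1$ distinct zeros of $\varphi$, the smallest being $\xi_0$. By Lemma~\ref{lem:length}(iii) we can define $\xi_0<\xi_1<\cdots$ in $I$ by $\ell(\xi_i,\xi_{i+1})=\ell_0$. By Lemma~\ref{lem:coercive}, there is an integer $n\le C(1+K)$ such that $\varphi\ge1$ on $[\xi_n,\sup I)$. All the chosen zeros then lie in $[\xi_0,\xi_n]$.

Let $D_i$ be the disc of center $\xi_i$ and radius $2(\xi_{i+1}-\xi_i)$, and let $\Omega=D_0\cup\dots\cup D_{n-1}$. The set $\Omega$ retracts vertically onto an interval, so it is simply connected. The extensions given by Lemma~\ref{lem:disc} agree on overlaps, since these are convex and meet $I$. They define a holomorphic function $\varphi$ on $\Omega$. As $\varphi(\xi_0)=0$ and $\xi_{i+1}\in D_i$, it satisfies $|\varphi|\le n$.

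Normalize the hyperbolic distance from $0$ to $s$ in the unit disc as $\log\frac{1+|s|}{1-|s|}$. The segment $[\xi_i,\xi_{i+1}]$ has hyperbolic length $\log3$ in $D_i$, hence at most $\log3$ in $\Omega$. Let $\psi$ map $\Omega$ conformally onto the unit disc, with $\psi(\xi_n)=0$. On $[\xi_0,\xi_n]$ we obtain
\[
|\psi|\le\frac{3^n-1}{3^n+1}\le\exp(-2\cdot3^{-n}).
\]
Divide $\varphi\circ\psi^{-1}$ by the Blaschke product of the chosen zeros. The maximum principle gives
\[
1\le\varphi(\xi_n)\le n\exp(-2Z\,3^{-n}),
\]
that is, $Z\le\frac12\,3^n\log n$.

The number of closed solutions is thus at most $e^{C(1+K)}$. For $K>K_0$ this is at most $e^{CK}$, with a larger $C$. For $K\le K_0$, Lemma~\ref{lem:small} applies. \qed

\section{Exponentially many closed solutions under a square wave}\label{sec:square}

\subsection{Sufficient condition}

The frozen equation $\dot x=x^d-x$ carries the interval $(0,1)$ from the equilibrium $1$ to the equilibrium $0$. We alternate it with a frozen equation that goes back, with opposite eigenvalues at both ends. Call a polynomial $v$ a \emph{return field} if
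\[
v>0\ \text{on }(0,1),\qquad v(0)=v(1)=0,\qquad v'(0)=1,\qquad v'(1)=-(d-1).
\]

\begin{theorem}[Crossings produced by two frozen equations]\label{thm:square}
Let $v$ be a return field. There is a constant $\tau_0\in\R$ with the following property. For every $L$ large enough, there exists a piecewise continuous $h$, with $|h|\le1$, such that the period map of
\begin{equation}\label{eq:square}
\dot x=\begin{cases}x^d-x+h(t),& -L\le t\le L,\\ v(x),& L<t\le 3L+\tau_0,\end{cases}
\end{equation}
has $\lfloor e^{L/23}\rfloor$ crossings.
\end{theorem}

\begin{corollary}[Order of growth]\label{cor:growth}
For every $d\ge4$ and every $K>0$,
\[
e^{cK}\le H_d(K)\le d\,e^{CK}.
\]
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. Since $d\ge4$,
\begin{equation}\label{eq:v}
v(x)=x(1-x)\big(1+(d-2)x\big)+x^{d-2}(1-x)^2
\end{equation}
is a monic return field of degree $d$. With this choice, \eqref{eq:square} has the form \eqref{eq:main} and size at most $CL$. This gives the lower bound for large $K$. For the remaining values, decrease $c$: an autonomous equation with $d$ equilibria on a short time interval shows that $H_d(K)\ge d$ for all $K>0$.
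\end{proof}

\begin{remark}
After rescaling to $T=1$ by \eqref{eq:scaling}, this example has coefficients bounded by $CL^{d/(d-1)}$. For large $M$, the best bound that can replace \eqref{eq:ily} therefore lies between $\exp(cM^{1-1/d})$ and $d\exp(CM^{d-1})$. In particular, no bound polynomial in $M$ exists.
\end{remark}

\subsection{Proof of Theorem \ref{thm:square}}

Set $D=d-1$ and $\alpha=d/D\in(1,4/3]$. Define polynomials $Q_n$ by
\begin{equation}\label{eq:gen}
(1+2\sigma q+q^2)^\alpha=\sum_{n\ge0}Q_n(\sigma)q^n,\qquad \sigma\in[-1,1],\quad |q|<1 .
\end{equation}
The correction $h$ comes from the following lemma, proved in Appendix~\ref{app}. What matters is that its cost is polynomial in $N$.

\begin{lemma}[A moment problem]\label{lem:moment}
Let $N$ be large and $\Sigma=[-1+N^{-3},1-N^{-3}]$. There is a linear map $y\mapsto g_y$ from $\R^{N+1}$ to the real polynomials such that
\[
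\int_\Sigma g_yQ_n\,d\sigma=y_n\quad(0\le n\le N),\qquad \|g_y\|_{L^2(\Sigma)}\le N^7|y|_\infty,\qquad \sup_\Sigma|g_y|\le CN^8|y|_\infty .
\]
\end{lemma}

In the rest of the proof, constants may also depend on $v$. Let $N=\lfloor e^{L/23}\rfloor$, $\varepsilon=e^{-DL}$ and $\delta=N^{-19}$. For $|y|_\infty\le\delta$, let $g=g_y$ on $\Sigma$ and $g=0$ elsewhere. Then $\|g\|_{L^2}\le N^{-12}$.

\paragraph{The first phase.} For $t\in[-L,L]$ put
\[
p=e^{-Dt},\qquad \sigma=\frac{1-p}{1+p},\qquad \zeta=p\,(x^{-D}-1),\qquad h(t)=-\frac{g(\sigma)\,\dot\sigma\,p^{\alpha-1}}{D(1+p)^{\alpha}} .
\]
Since $0<\dot\sigma\le D/2$, we have $|h|\le1$ for large $L$. Moreover $\sigma([-L,L])\supset\Sigma$. As long as $x>0$, the first line of \eqref{eq:square} reads $\dot\zeta=-Dh\,p^{1-\alpha}(\zeta+p)^\alpha$, that is,
\begin{equation}\label{eq:zeta}
\frac{d\zeta}{d\sigma}=g(\sigma)\,k(\sigma,\zeta),\qquad k(\sigma,\zeta)=\Big(\frac{1-\sigma+(1+\sigma)\zeta}{2}\Big)^{\alpha}.
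\end{equation}
The function $k$ is holomorphic for $\zeta\in\C\setminus(-\infty,0]$. From now on $\zeta$ denotes the initial value and $\tilde\zeta$ the final value. We take
\[
\zeta=\Big(\frac{1+q}{1-q}\Big)^2,\qquad |q|\le1-\frac1N .
\]
Then $|\zeta|\le4N^2$. Also $\operatorname{Re}\sqrt\zeta\ge1/(2N)$, so $\zeta$ is at distance at least $1/(4N^2)$ from $(-\infty,0]$. On the disc of radius $1/(8N^2)$ around $\zeta$ we have $|k|\le CN^3$ and $|\partial_\zeta k|\le CN$. The solution of \eqref{eq:zeta} thus moves by at most $CN^{-9}$, stays in that disc, and satisfies
\begin{equation}\label{eq:lin}
\tilde\zeta-\zeta=\int_\Sigma g(\sigma)k(\sigma,\zeta)\,d\sigma+O(N^{-20}),\qquad k(\sigma,\zeta)=\frac{(1+2\sigma q+q^2)^\alpha}{(1-q)^{2\alpha}} .
\end{equation}
For real $q$, the corresponding solution $x$ stays in $(0,1)$ and goes from
\[
x_-=(1+\varepsilon\zeta)^{-1/D}\qquad\text{to}\qquad x_+=(1+\tilde\zeta/\varepsilon)^{-1/D}.
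\]
For complex $q$, the principal branches satisfy $|x_--1|\le CN^2\varepsilon$ and $|x_+|\le C(N^2\varepsilon)^{1/D}$. Both bounds are $O(N^{-22})$, because $D\ge3$ and $e^{-L}\le N^{-23}$.

\paragraph{The return phase.} The functions $1/v(x)$ and $1/(x-x^d)$ have the same residues at $0$ and at $1$. Hence
\[
\beta(x)=\exp\Big(D\int_0^x\Big(\frac1{s-s^d}-\frac1{v(s)}\Big)ds\Big)
\]
is holomorphic near $[0,1]$ and positive on it. The function $W(x)=(x^{-D}-1)\beta(x)$ satisfies $vW'=-DW$. It is decreasing on $(0,1)$, and the time-$\tau$ flow of $v$ multiplies it by $e^{-D\tau}$.

Choose $\tau_0=-D^{-1}\log\beta(1)$. The return phase lasts $2L+\tau_0$, so it multiplies $W$ by $\varepsilon^2\beta(1)$. The period map $P$ of \eqref{eq:square} then satisfies, for real $q$,
\[
W(P(x_-))-W(x_-)=\varepsilon\beta(1)\,\Delta(q),\qquad \Delta(q):=\tilde\zeta\,\beta(x_+)-\zeta\,\frac{\beta(x_-)}{\beta(1)} .
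\]
Since $x_-$ is monotone in $q$, it suffices to make $\Delta$ alternate in sign at $N+1$ real points.

The function $\Delta$ is holomorphic in $q$. As $\beta(0)=1$, the estimates on $x_\pm$ give $\Delta=\tilde\zeta-\zeta+O(N^{-20})$. By \eqref{eq:gen} and \eqref{eq:lin},
\begin{equation}\label{eq:Delta}
(1-q)^{2\alpha}\Delta(q)=\sum_{n\ge0}\Big(\int_\Sigma gQ_n\,d\sigma\Big)q^n+O(N^{-20}),\qquad |q|\le1-\frac1N .
\end{equation}

\paragraph{Choice of the correction.} By Cauchy's estimates and $(1-1/N)^{-N}\le4$, the Taylor coefficients of orders $0,\dots,N$ of the left-hand side of \eqref{eq:Delta} form a vector $y+E(y)$, with
\[
|E(y)|_\infty\le CN^{-20}\le\delta/2 .
\]
The map $E$ is continuous and real-valued. For every $b$ with $|b|_\infty\le\delta/2$, Brouwer's theorem gives a fixed point of $y\mapsto b-E(y)$ in the cube $|y|_\infty\le\delta$.

For small $\eta>0$, let $b$ be the coefficient vector of $\frac\delta2\prod_{l=1}^N(q-l\eta)$. We obtain
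\[
(1-q)^{2\alpha}\Delta(q)=\frac\delta2\prod_{l=1}^N(q-l\eta)+O(|q|^{N+1})\qquad\text{near }q=0 .
\]
The constant in the remainder depends on $N$ but not on $\eta$, because the left-hand side is bounded on $|q|\le1/2$ uniformly in $y$. At the points $q=(l+\frac12)\eta$, $0\le l\le N$, the product has alternating signs and is of exact order $\eta^N$. For $\eta$ small, $\Delta$ has the same signs. \qed

\section{Closed solutions under high-frequency forcing}\label{sec:carrier}

In Theorem~\ref{thm:square} several coefficients are switched. We now obtain the same effect from an additive input. If $h=\dot s$ and $x=y+s$, the equation $\dot x=f(x)+h$ becomes $\dot y=f(y+s(t))$. When $s$ is a fast carrier, $y$ feels an average of translates of $f$, and a slow envelope modulates this average. With two sinusoidal carriers and a cubic $f$, this is the reduction used in \cite{Cerpa,PCS}. We use piecewise constant carriers, in the form familiar from geometric control theory \cite[Chapter~8]{AS}.

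\subsection{Identification of the effective nonlinearities}

Fix a monic $f$ of degree $d$ and a set $J\subset\{0,\dots,d-1\}$ containing $0$. Call \emph{admissible} the equations $\dot x=f(x)+\sum_{j\in J}a_j(t)x^j$. Additive forcing is the case $J=\{0\}$.

\begin{definition}[Realizable map, available field]
A map defined on an open interval is \emph{realizable in time $T\ge0$} if it is a locally uniform limit of time-$T_n$ maps of admissible equations, with $T_n\to T$. A polynomial $u$ of degree at most $d$ is \emph{available at rate $\rho\ge0$} if its flow $e^{\tau u}$ is realizable in time $\rho\tau$ for every $\tau>0$.
\end{definition}

Compositions of realizable maps are realizable, and their times add. By a diagonal argument, realizability passes to locally uniform limits when the times converge.

\begin{lemma}[Averaging]\label{lem:avg}
\begin{enumerate}[(i)]
\item Let $u_1,\dots,u_r$ be available at rates $\rho_1,\dots,\rho_r$, and let $\theta_i\ge0$ be bounded and piecewise continuous on $[0,\tau]$. The time-$\tau$ map of $\dot x=\sum\theta_i(t)u_i(x)$ is realizable in time $\sum\rho_i\int_0^\tau\theta_i$. The available pairs $(u,\rho)$ form a closed convex cone.
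\item For $s\in\R$ and $j\in J$, the fields $\pm(x+s)^j$ are available at rate $0$, and $f(x+s)$ is available at rate $1$. If $\pm x$ are available at rate $0$, then availability and rates are preserved by increasing affine changes of $x$.
\item Let $J=\{0\}$, let $G$ be realizable in time $T_0$, and let $u$ be available at rate $\rho>0$. If $e^{\tau u}\circ G$ has $N$ crossings for some $\tau>0$, then $\N(f,T_0+\rho\tau)\ge N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Cut $[0,\tau]$ into $n$ equal intervals. On each of them, follow $u_1,\dots,u_r$ in turn, for times equal to the integrals of $\theta_1,\dots,\theta_r$ over that interval. On compact sets the error is $O(n^{-2})$ per interval, hence $O(n^{-1})$ in total. The cone is closed by continuous dependence on the coefficients.

(ii) Taking $a_j=\pm n$ during a time $\tau/n$ shows that $\pm x^j$ is available at rate $0$. In particular, translations are realizable in time $0$, and we conjugate by them. If $\pm x$ are available at rate $0$, we may also conjugate by dilations.

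(iii) Let $T=T_0+\rho\tau$. For small $\eta>0$, the map $e^{\rho\eta f}\circ e^{(\tau-\eta)u}\circ G$ still has $N$ crossings. Approximate $e^{(\tau-\eta)u}\circ G$ by admissible equations of durations $T_n\to T-\rho\eta$, and extend their forcings by zero to $[0,T]$.
\end{proof}

\subsection{Additive forcing}

\begin{theorem}[Additive forcing]\label{thm:additive}
Let $f$ be a monic polynomial of degree $d\ge4$, and let $c_f,C_f$ denote positive constants depending on $f$.
\begin{enumerate}[(i)]
\item For all $T>0$, $\N(f,T)\le d\,e^{C_fT}$. In particular $\N(f,T)$ is finite, and it is at most $d$ for small $T$.
\item Let $d$ be even. If $f$ is convex, then $\N(f,T)\le2$. Otherwise $\N(f,T)\ge e^{c_fT}$ for all large $T$.
\item Let $d$ be odd. For $f$ in a nonempty open set of monic polynomials, $\N(f,T)\ge e^{c_fT}$ for all large $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) follows from Theorem~\ref{thm:upper}, since $m$ is a constant determined by $f$. The convex case of (ii) is classical \cite{Mawhin}: the map $P$ is convex and has finitely many fixed points.

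Let $d$ be even and $f$ non-convex. We apply Lemma~\ref{lem:avg} with $J=\{0\}$. The field $f(x+s)-f(s)$ is available at rate $1$, and
\[
\frac{f(x+s)-f(s)}{d\,|s|^{d-1}}\to\pm x\qquad\text{as }s\to\pm\infty .
\]
Hence $\pm x$ are available at rate $0$. It follows that $\kappa^{-1}f(\kappa x)$ is available at rate $1$. Dividing by $\kappa^{d-1}$ and letting $\kappa\to\infty$, we see that $x^d$ is available at rate $0$. The whole first phase of \eqref{eq:square} is therefore realizable in time $0$.

We next find an available return field. As $f''$ is positive near $-\infty$ and negative somewhere, there are $x_0$ and $r>0$ with $f''>0$ on $[x_0-r,x_0)$ and $f''<0$ on $(x_0,x_0+r]$. For $a_1<x_0$ close to $x_0$, the tangent to the graph of $f$ at $a_1$ is below the graph at $x_0$ and above it at $x_0+r$. It thus meets the graph at some $b\in(x_0,x_0+r)$.

For $a\in[a_1,b)$, let $u_a$ be $f$ minus its affine interpolant at $a$ and $b$. The slope $u_a'(a)$ vanishes for $a=a_1$ and is positive for $a\in[x_0,b)$. Let $a_*<x_0$ be its largest zero. For $a\in[a_*,b)$, the function $u_a$ starts at $a$ with nonnegative slope, is strictly convex to the left of $x_0$ and strictly concave to the right, and vanishes at $b$. Hence $u_a>0$ on $(a,b)$ and $u_a'(b)<0$.

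The ratio $-u_a'(b)/u_a'(a)$ tends to $\infty$ as $a\downarrow a_*$. It tends to $1$ as $a\uparrow b$, since $f''(b)\ne0$. Choose $a$ so that it equals $d-1$. Then
\[
v(x)=\frac{u_a\big(a+(b-a)x\big)}{(b-a)\,u_a'(a)}
\]
is a return field, available at rate $\rho=1/u_a'(a)$. Theorem~\ref{thm:square} and Lemma~\ref{lem:avg}(iii) give $\N\big(f,\rho(2L+\tau_0)\big)\ge\lfloor e^{L/23}\rfloor$ for all large $L$. This proves (ii).

For (iii), start with the monic Hermite polynomial $f$, for which the average of $f(x+s)$ against the standard Gaussian law is $x^d$. Gaussian quadrature gives distinct nodes $s_0,\dots,s_d$ and positive weights $\theta_i$ with $\sum\theta_if(x+s_i)=x^d$. By Taylor's formula and the Vandermonde determinant, these $d+1$ translates form a basis of the polynomials of degree at most $d$. Every monic polynomial near $x^d$ is thus a combination of them with positive weights, whose sum is one. This remains true when $f$ is slightly perturbed.

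Now take \eqref{eq:square} with the field \eqref{eq:v}. Its coefficients are bounded independently of $L$. After rescaling by \eqref{eq:scaling} with a fixed small $\kappa$, its right-hand side stays near $x^d$. Lemma~\ref{lem:avg} gives $\N\big(f,\kappa^{1-d}(4L+\tau_0)\big)\ge\lfloor e^{L/23}\rfloor$ for all large $L$.
\end{proof}

\subsection{The remaining coefficients cannot be ignored}

\begin{theorem}[Optimality of the list of coefficients]\label{thm:needed}
Let $\nu\le j\le d-1$. For every $N$ there is an equation \eqref{eq:main} with $T\le2$, with $|a_i|\le1$ for all $i\notin\{0,j\}$, and with at least $N$ closed solutions.
\end{theorem}

For $j\ge2$ this is in the line of \cite{LinsNeto,GG}, whose first-order perturbation argument we use. The case that requires carriers is $j=1$ in odd degree.

\begin{proof}
Take $f=x^d$ and $J=\{0,j\}$. We first check that $\pm x$ and $\pm x^2$ are available at rate $0$. If $j\ge2$, this holds because the fields $(x+s)^j$ span the polynomials of degree at most $j$. If $j=1$, then $d$ is odd and $(x+s)^d-s^d-ds^{d-1}x$ is available at rate $1$. Dividing by $\binom d2|s|^{d-2}$ and letting $s\to\pm\infty$ gives $\pm x^2$ at rate $0$.

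For $p\in(0,1)$ and $\kappa>0$, the map $M_p(z)=\kappa z/(1-pz)$ on $(0,1)$ and its inverse are therefore realizable in time $0$. Choose distinct $p_0,\dots,p_N\in(0,1)$. By partial fractions, there are $\gamma_0,\dots,\gamma_N\in[-1,1]$ such that $S(z)=\sum\gamma_l/(1-p_lz)$ has $N$ simple zeros in $(0,1)$.

Let $\Phi_l$ be the flow of $x^d+\gamma_lx^3$ for the time $1/(N+1)$. As $\kappa\to0$, the composition of the maps $M_{p_l}^{-1}\circ\Phi_l\circ M_{p_l}$ equals
\[
z+\frac{\kappa^2z^3}{N+1}\,S(z)+O(\kappa^3),
\]
locally uniformly on $(0,1)$. It has $N$ crossings for small $\kappa$. It remains to replace each $M_{p_l}^{\pm1}$ by a close approximation given by an admissible equation of short duration.
\end{proof}

\section{Discussion and perspectives}\label{sec:discussion}

For every $d\ge4$, the number of periodic solutions in Pugh's problem grows exponentially with the size $K$, and Theorems~\ref{thm:upper} and~\ref{thm:needed} identify the coefficients on which it depends. For a fixed nonlinearity, the amplitude and the frequency of the forcing cannot by themselves make this number large. A long period is also required.

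Several questions are not settled here. The constants in Corollary~\ref{cor:growth} are far apart, and we do not know whether $K^{-1}\log H_d(K)$ converges. In odd degree we do not characterize the polynomials $f$ for which $\N(f,T)$ grows exponentially. We also give no bound in terms of the degrees of trigonometric coefficients alone, which is the version of the problem closest to Hilbert's. Finally, the estimate of Ilyashenko and Panov for Li\'enard equations \cite{IP} rests on the same counting principle as \eqref{eq:ily}. It would be interesting to know whether a length such as $\ell$ removes an exponential there too.

\appendix
\section{Proof of Lemma \ref{lem:moment}}\label{app}

Write $\|\cdot\|$ for the supremum norm on $[-1,1]$. We use two classical facts. The first is Markov's inequality: $\|Q'\|\le N^2\|Q\|$ for every polynomial $Q$ of degree at most $N$. The second concerns the Gegenbauer polynomials, defined by $(1-2\sigma q+q^2)^{-\mu}=\sum C_n^{(\mu)}(\sigma)q^n$. For $\mu>-1/2$, $\mu\ne0$, they are orthogonal on $[-1,1]$ for the weight $(1-\sigma^2)^{\mu-1/2}$, with squared norms
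\[
\frac{\pi\,2^{1-2\mu}\,\Gamma(n+2\mu)}{n!\,(n+\mu)\,\Gamma(\mu)^2},
\]
which are comparable to $(n+1)^{2\mu-2}$ \cite[Section~4.7]{Szego}.

Take $\mu=1-\alpha\in[-1/3,0)$. Differentiating \eqref{eq:gen} in $\sigma$ gives $Q_n'(\sigma)=2\alpha\,C_{n-1}^{(\mu)}(-\sigma)$ for $n\ge1$. Moreover $Q_0=1$, and $\|Q_n\|\le4^\alpha$ by Cauchy's estimates.

Let $Q=\sum_{n=0}^Nb_nQ_n$. For $1\le n\le N$, orthogonality and Markov's inequality give
\[
|b_n|\le CN^{3/2}\|Q'\|\le CN^{7/2}\|Q\| .
\]
It follows that $|b_0|\le CN^{9/2}\|Q\|$, so the Euclidean norm satisfies $|b|_2\le CN^{9/2}\|Q\|$.

By Markov's inequality again, $|Q|\ge\|Q\|/2$ on a subinterval of $[-1,1]$ of length $1/(2N^2)$. For large $N$, at least half of this subinterval lies in $\Sigma$. Hence
\begin{equation}\label{eq:nik}
\|Q\|\le CN\|Q\|_{L^2(\Sigma)},
\end{equation}
and $|b|_2\le N^6\|Q\|_{L^2(\Sigma)}$ for large $N$.

The Gram matrix $\mathcal G$ of $Q_0,\dots,Q_N$ in $L^2(\Sigma)$ therefore satisfies $\mathcal G\ge N^{-12}$. Set $g_y=\sum_n(\mathcal G^{-1}y)_nQ_n$. It has the required moments, and
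\[
\|g_y\|_{L^2(\Sigma)}^2=y\cdot\mathcal G^{-1}y\le N^{12}(N+1)|y|_\infty^2\le N^{14}|y|_\infty^2 .
\]
The bound on $\sup_\Sigma|g_y|$ follows from \eqref{eq:nik}. \qed

\end{document}
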